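\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Central subgroups and algebraicity of complete growth series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bagnoud and Bodart proved that no finite symmetric generating set of the Heisenberg group $G=H_3(\Z)$ has an $\N G$-algebraic complete growth series. We give a short, self-contained proof, which uses neither Carnot--Carath\'eodory geometry nor the theory of context-free languages. Its only geometric ingredient is an elementary bound on the cost of multiplying a long element by a central one. The same proof covers every higher Heisenberg group, with every finite symmetric generating set.
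\end{abstract}

Let $G$ be a group with a finite symmetric generating set $S$, and write $\norm g$ for the word length of $g\in G$. The usual growth series records the size of each sphere. The \emph{complete growth series} records the spheres themselves, as elements of the group semiring $\N G$:
\[ G(s)=\sum_{g\in G} g\cdot s^{\norm g}\in \N G[[s]]. \]
One asks whether this series solves a finite system of linear, or polynomial, equations over $\N G[s]$. It is then called \emph{$\N G$-rational}, or \emph{$\N G$-algebraic} (see \S\ref{sec:alg}).

\bigbreak

Whatever the choice of $S$, the series is $\N G$-rational when $G$ is virtually abelian (Liardet \cite{Liardet}) or hyperbolic (Grigorchuk and Nagnibeda \cite{GN}). The Heisenberg group behaves differently. Its usual growth series is always rational, by work of Duchin and Shapiro \cite{DS}, and yet:

\begin{thm*}[{Bagnoud--Bodart \cite[Theorem 3]{BB}}]
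For $G=H_3(\Z)$, there is no finite symmetric generating set for which $G(s)$ is $\N G$-algebraic.
\end{thm*}

The proof in \cite{BB} passes to a context-free language of polynomial growth, which a theorem of Ilie, Rozenberg and Salomaa \cite{IRS} decomposes into Dyck loops. These loops are excluded by working in the real Heisenberg group. That step uses a construction of almost dead ends, Busemann's isoperimetric theorem \cite{Busemann}, the Duchin--Mooney classification of geodesics \cite{DM}, and Krat's comparison of word metrics with Carnot--Carath\'eodory metrics \cite{Krat}.

\bigbreak

This note gives a proof which needs none of these results, and which works in every dimension.

\begin{mainthm}\label{thm:main}
Let $r\ge 1$ and let $S$ be any finite symmetric generating set of $G=H_{2r+1}(\Z)$. Then $G(s)$ is not $\N G$-algebraic. In particular it is not $\N G$-rational.
\end{mainthm}

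We deduce it from a general obstruction. Call a central subgroup $Z\le G$ \emph{cheap} if there is a constant $C$ such that, for each $c\in Z$,
\begin{equation}\label{eq:cheap}
\norm{gc}\le \norm g+C\qquad\text{for all but finitely many }g\in G. \tag{$*$}
\end{equation}
The finite set of exceptions may depend on $c$, but the constant $C$ may not.

\begin{mainthm}\label{thm:crit}
If $(G,S)$ has an infinite cheap central subgroup, then $G(s)$ is not $\N G$-algebraic.
\end{mainthm}

Theorem \ref{thm:crit} is proved in \S\ref{sec:crit}, directly from the system of equations. In \S\ref{sec:heis} we check that the center of $H_{2r+1}(\Z)$ is cheap, by conjugating one prefix of a geodesic word.

\bigbreak

Several ideas come from earlier work. We follow \cite{BB} in concentrating on central elements and in treating nesting and concatenation separately: Lemmas \ref{lem:nest} and \ref{lem:prod} replace steps (b) and (c) of \cite[\S5.2]{BB}. Gluing two pieces of different sizes is also the idea behind their step (c). For $Z=[G,G]$, condition \eqref{eq:cheap} is the \emph{property EH} of Bader and Finkelshtein \cite{BF}. They introduced it to study horofunctions, and established it for $H_3(\Z)$ by means of a discrete isoperimetric inequality. Conjugating a long subword to produce a large commutator is a known device, used for instance by Bodart and Tashiro \cite[\S2.1]{BT}. Our contribution is the argument that \eqref{eq:cheap} alone rules out algebraicity.

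For $r\ge 2$, the case of cubical-like generating sets is stated in the closing remark of \cite{BB}, and that of $H_5(\Z)$ with its standard generators follows from Stoll's theorem \cite{Stoll}. The survey \cite{BGN} reports an unpublished transcendence result of Bartholdi for complete growth series of nilpotent groups, and Bodart's thesis \cite{Thesis} has a chapter on complete growth series. We have consulted neither of these last two works, so we claim no priority for the statement when $r\ge2$.

\section{Algebraic series and their supports}\label{sec:alg}

We use the same definition as \cite[\S1]{BB}; see \cite{SS} for background.

\begin{defn}
A \emph{proper algebraic system} over $\N G[s]$ consists of equations
\[ X_i=P_i(X_1,\ldots,X_N),\qquad 1\le i\le N, \]
where each $P_i$ is a finite sum of monomials $\rho_0X_{j_1}\rho_1\cdots X_{j_d}\rho_d\cdot s^k$, with $d,k\ge0$ and $\rho_0,\ldots,\rho_d\in\N G$, and where $k\ge 1$ whenever $d\le 1$. A series $F\in\N G[[s]]$ is \emph{$\N G$-algebraic} if some such system has a solution $(F_1,\ldots,F_N)$, made of series without constant term, with $F_1=F-F(0)$.
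\end{defn}

We only need to know which terms occur in these series. A \emph{term} $g\cdot s^n$ is identified with the element $(g,n)$ of the cancellative monoid $G\times\N$, and its \emph{degree} is $\deg(g,n)=n$. The \emph{support} of a series is the set of terms occurring in it. The support of $G(s)$ is
\[ \Gamma=\{(g,\norm g): g\in G\}. \]

Let $A_i$ be the support of $F_i$; all its terms have positive degree. There is no cancellation in $\N$, so taking supports turns sums into unions, and products into products of sets. After expanding the coefficients $\rho_j$ as sums of group elements, the system shows that \emph{each $A_i$ is a finite union of sets of the form}
\begin{equation}\label{eq:support}
u_0A_{j_1}u_1\cdots A_{j_d}u_d,\qquad\text{with } u_0,\ldots,u_d\in G\times\N, \text{ and }\deg(u_0u_1)>0\text{ if }d=1.
\end{equation}

\section{Cheap subgroups and thin sets}\label{sec:crit}

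Throughout this section $Z\le G$ is a cheap central subgroup, with constant $C$.

\begin{defn}
A set $A\subseteq G\times \N$ is \emph{thin} if, for each $w\in G$, it contains only finitely many terms $(g,n)$ with $g\in wZ$.
\end{defn}

Finite sets are thin, and so are finite unions of thin sets. For any terms $u,v$, the set $uAv$ is thin if and only if $A$ is.

\subsection{Nesting and concatenation}

\begin{lem}\label{lem:nest}
Let $A\subseteq G\times\N$. Suppose that there are pairs of terms $u,v$ with $uAv\subseteq \Gamma$ and with $\deg(uv)$ arbitrarily large. Then $A$ is thin.
\end{lem}

\begin{proof}
Fix $a=(g,p)\in A$, and consider any $a'=(gc,q)\in A$ with $c\in Z$. Let $uAv\subseteq\Gamma$ and write $uav=(f,\norm f)$. As $c$ is central we have $ua'v=(fc,\norm f+q-p)$, hence
\[ \norm{fc}=\norm f+q-p. \]
Since $\norm f\ge\deg(uv)$ can be made arbitrarily large, \eqref{eq:cheap} gives $q\le p+C$. So, for one fixed pair $u,v$, the injection $a'\mapsto ua'v$ sends all the terms $a'$ under consideration to terms of $\Gamma$ of bounded degree. There are finitely many of those.
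\end{proof}

\begin{lem}\label{lem:prod}
If $B_1,\ldots,B_d$ are thin and $B_1\cdots B_d\subseteq\Gamma$, then $B_1\cdots B_d$ is thin.
\end{lem}

\begin{proof}
We start with $d=2$. If $B_1B_2$ is not thin, there are $w\in G$ and sequences $(g_n,p_n)\in B_1$ and $(h_n,q_n)\in B_2$, $n\ge0$, whose products are pairwise distinct and satisfy
\[ g_nh_n=wc_n\quad\text{with } c_n\in Z. \]
The element $g_n$ determines both cosets $g_nZ$ and $h_nZ$. As $B_1$ and $B_2$ are thin, the sequence $(g_n)$ takes each value only finitely often, so $\norm{g_n}\to\infty$. Likewise $\norm{h_n}\to\infty$. The map $(g,p)\mapsto(g^{-1},p)$ reverses products and preserves both $\Gamma$ and thinness. Applying it if necessary, and passing to a subsequence, we may assume that $p_n\le q_n$ for all $n$.

The inclusion $B_1B_2\subseteq\Gamma$ gives
\[ \norm{g_mh_n}=p_m+q_n\qquad\text{for all }m,n. \]
In particular $\norm{g_m}\le p_m+K$ for all $m$, where $K=q_0+\norm{h_0}$.

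Let $R\in\N$, and choose a geodesic word for each $g_n$. By the pigeonhole principle, there is an infinite set $I$ of indices for which these words end with the same $R$ letters. For $m,n\in I$, those letters cancel in $g_mg_n^{-1}$, so that
\[ \norm{g_mg_n^{-1}}\le\norm{g_m}+\norm{g_n}-2R\le p_m+p_n+2K-2R. \]
Now fix $n\in I$ and let $m\to\infty$ in $I$. We have $g_mh_n=(g_mg_n^{-1}w)\,c_n$, where $c_n$ is fixed and the length of $g_mg_n^{-1}w$ tends to infinity. For large $m\in I$, condition \eqref{eq:cheap} therefore gives
\[ p_m+q_n=\norm{g_mh_n}\le \norm{g_mg_n^{-1}}+\norm w+C\le p_m+p_n+2K-2R+\norm w+C. \]
As $p_n\le q_n$, we get $2R\le 2K+\norm w+C$. This is absurd, since $R$ was arbitrary.

For $d>2$, we may assume that no factor is empty and pick $v\in B_3\cdots B_d$. By the case of two factors $B_1(B_2v)$ is thin, hence so is $B_1B_2$. Treating $B_1B_2$ as a single factor, we conclude by induction on $d$.
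\end{proof}

\subsection{Proof of the obstruction}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Suppose that $Z$ is infinite and $G(s)$ is $\N G$-algebraic, and let $A_1,\ldots,A_N$ be as in \S\ref{sec:alg}. Consider the triples $(u,i,v)$, where $u,v$ are terms, such that
\[ uA_iv\subseteq\Gamma\quad\text{and}\quad A_i\text{ is not thin.} \]
There is at least one, because $A_1=\Gamma\setminus\{(e,0)\}$ is not thin. By Lemma \ref{lem:nest}, $\deg(uv)$ is bounded over all these triples. Choose one for which it is maximal.

One of the finitely many sets $P=u_0A_{j_1}u_1\cdots A_{j_d}u_d$ making up $A_i$ is not thin. Then $uPv\subseteq\Gamma$ is not thin either. It is a product of singletons and of the sets $A_{j_1},\ldots,A_{j_d}$, so by Lemma \ref{lem:prod} some $A_{j_\ell}$ is not thin. As $P$ is non-empty, we can pick one term in each of its other factors, and obtain terms $u',v'$ with
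\[ u'A_{j_\ell}v'\subseteq P\subseteq A_i. \]
We have $\deg(u'v')>0$. For $d=1$ this is part of \eqref{eq:support}, and for $d\ge2$ it holds because all terms of all $A_j$ have positive degree. The triple $(uu',j_\ell,v'v)$ now contradicts maximality.
\end{proof}

\section{Non-algebraicity for Heisenberg groups}\label{sec:heis}

\subsection{Coordinates on $H_{2r+1}(\Z)$}

The group $G=H_{2r+1}(\Z)$ is the set $\Z^r\times\Z^r\times\Z$ with the product
\[ (a,b,t)(a',b',t')=\big(a+a',\;b+b',\;t+t'+\langle a,b'\rangle\big). \]
Put $x_i=(e_i,0,0)$, $y_i=(0,e_i,0)$ and $z=(0,0,1)$, where $(e_i)$ is the standard basis of $\Z^r$. The element $z$ is central and has infinite order. For $g=(a,b,t)$ we write $\hat g=(a,b)\in\Z^{2r}$, and $\abs{\hat g}$ for the largest absolute value of a coordinate of $\hat g$. The product formula gives
\begin{equation}\label{eq:conj}
x_i^{\ell}\,g\,x_i^{-\ell}=g\,z^{\ell b_i}\qquad\text{and}\qquad y_i^{\ell}\,g\,y_i^{-\ell}=g\,z^{-\ell a_i}\qquad(\ell\in\Z).
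\end{equation}

Fix a finite symmetric generating set $S$. Let $L$ bound the word lengths of the elements $x_i,y_i,z$, as well as the absolute values of all coordinates of all elements of $S$. For $t\in\Z$, write $\abs t=\ell^2+j$ with $0\le j\le 2\ell$. Then $z^{\abs t}=x_1^\ell y_1^\ell x_1^{-\ell}y_1^{-\ell}z^j$, which gives the familiar estimate
\begin{equation}\label{eq:dist}
\norm{z^t}\le 6L\sqrt{\abs t}.
\end{equation}

\subsection{The center is cheap}

\begin{prop}\label{prop:cheap}
The subgroup $\langle z\rangle$ is cheap, with constant $C=2L+L^2$.
\end{prop}

\begin{proof}
Fix $c=z^k$. Let $g\in G$ have length $n$, and let $e=g_0,g_1,\ldots,g_n=g$ be the elements represented by the prefixes of a geodesic word for $g$.

\medbreak
\noindent(a) Suppose that $\abs{\hat g_j}\ge\abs k$ for some $j$, and take the first such $j$. Some coordinate of $\hat g_j$ then has absolute value between $\abs k$ and $\abs k+L$. By \eqref{eq:conj}, one of the elements $f\in\{x_i^{\pm1},y_i^{\pm1}:1\le i\le r\}$ satisfies $fg_jf^{-1}=g_jz^{k'}$ with $\abs{k-k'}\le L$. Hence
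\[ gz^k=f\cdot g_j\cdot f^{-1}\cdot(g_j^{-1}g)\cdot z^{k-k'} \]
has length at most $L+j+L+(n-j)+L^2=\norm g+C$.

\medbreak
\noindent(b) Otherwise $\abs{\hat g_j}<\abs k$ for all $j$, so each step from $g_j$ to $g_{j+1}$ changes the last coordinate by at most $(1+r\abs k)L$. Thus $g=(0,b,0)(a,0,0)\,z^t$, where all coordinates of $a$ and $b$ have absolute value less than $\abs k$, and $\abs t\le(1+r\abs k)Ln$. By \eqref{eq:dist},
\[ n=\norm g\le 2r\abs kL+6L\sqrt{(1+r\abs k)Ln}. \]
For fixed $k$ this bounds $n$, so case (b) occurs for only finitely many $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:cheap}, Theorem \ref{thm:crit} applies with $Z=\langle z\rangle$.
\end{proof}

\begin{rmk}
Multiplicities played no role: the argument of \S\ref{sec:crit} shows that every $\N G$-algebraic series supported inside $\Gamma$ has thin support. A grammar in Chomsky normal form gives a proper algebraic system, on replacing each letter $\sigma\in S$ by $\sigma\cdot s$. So a context-free language of geodesic words in $H_{2r+1}(\Z)$, ambiguous or not, represents only finitely many central elements.
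\end{rmk}

\end{document}
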